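# Optimal change of measure under information constraints: one round exactly, any number of rounds within a factor of two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Gastpar and Issa bound the probability of an event under a joint law by its probability under independence and a measure of dependence. We improve their theorem in two ways. First, we find the optimal form of their nested Orlicz inequality. Second, we prove a change-of-measure inequality for dependence created in many adaptive rounds, with each round's information measured under the original data distribution. One explicit recursion determines the worst-case probability within a factor of two, for any number of rounds and any mixture of Shannon, Rényi, Sibson, χ² and maximal-leakage constraints. As a consequence we answer their question on the adaptive composition of Sibson and χ² information.

## 1. Known results and what is new

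Logarithms are natural. Let $P=P_{XY}\ll Q=P_XP_Y$ and $L=dP/dQ$. For an event $E$ with fibres $E_y=\{x:(x,y)\in E\}$, put
$$q(y)=P_X(E_y),\qquad \beta=\sup_y q(y).$$
Fibres over a $P_Y$-null set may be discarded. For Orlicz functions $\varphi,\psi$, the nested Luxemburg and Amemiya norms are
$$\|F\|=\big\|\,\|F\|_\varphi^{P_X}\big\|_\psi^{P_Y},\qquad \|G\|_*=\big\|\,\|G\|_{\varphi^\star}^{A,P_X}\big\|_{\psi^\star}^{A,P_Y}.$$
We use the duality [9]
$$\|V\|^A_{\varphi^\star}=\sup\{\mathbb E|UV|:\|U\|_\varphi\le1\}.$$
Applied twice, it gives $\mathbb E_Q|FG|\le\|F\|\|G\|_*$.

Sibson information is $I_\alpha(X,Y)=\min_{Q_Y}D_\alpha(P_{XY}\|P_XQ_Y)$. It is Shannon information at $\alpha=1$ and maximal leakage at $\alpha=\infty$. Write $\gamma=\alpha/(\alpha-1)$, with $\gamma=1$ at $\alpha=\infty$.

**One round.** The main theorem of Esposito, Gastpar and Issa [1] is
$$P(E)\le\|1_E\|\,\|L\|_*. \tag{1}$$
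Its principal corollary is
$$P(E)\le\big(\beta e^{I_\alpha(X,Y)}\big)^{1/\gamma},\qquad 1<\alpha\le\infty. \tag{2}$$

The best later bounds of this kind that I know are due to Liu, Fan and Gündüz [2]; see also [3]. For $f$-divergences they use binary data processing,
$$D_f\big(\mathrm{Ber}(P(E))\,\|\,\mathrm{Ber}(Q(E))\big)\le D_f(P\|Q), \tag{3}$$
which is optimal given only $Q(E)$ and $D_f(P\|Q)$. For Orlicz norms they prove
$$P(E)\le\lambda Q(E)+\|1_E\|\,\|(L-\lambda)_+\|_*. \tag{4}$$
They state (4) for a single norm, and the same proof gives the nested version.

**Many rounds.** Suppose $Y=(Y_1,\dots,Y_k)$ is produced adaptively. Assume that, for each fixed history, round $i$ has small information when its input has law $P_X$. Under this hypothesis [1] shows that maximal leakages add. It lists the corresponding question for Sibson and χ² information as unknown (Table I of [1]).

The survey [4] treats conditionally independent rounds and notes the absence of adaptive composition bounds for Sibson information. Conditional versions such as those in [5] measure information under the posterior of $X$, which is a different hypothesis. Approximate max-information under product laws is known not to compose [6]. Squared Hellinger distance is subadditive up to an absolute constant [7, Lemma D.2], [8], but the resulting bound on $P(E)$ does not tend to zero with $\beta$.

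**New results.**

1. Theorem 1 improves (1) and (4), by an unbounded factor in general. The new bound is attained for all Orlicz functions and all laws of $q(Y)$.
2. Theorem 2, the main result, places the worst-case probability after $k$ rounds in $[\delta,\,2\delta-\delta^2]$, where $\delta$ is determined by an explicit recursion. It is asymptotically exact for rare events, and it gives the exact threshold at which $P(E)=1$ becomes possible.
3. Theorem 3 shows that Sibson information composes adaptively, with the Hölder conjugates of the orders multiplying. No higher order is possible.
4. Theorem 4 shows that $n$ samples support $\log_\gamma n+O(1)$ adaptive rounds of bounded $I_\alpha$ when $1<\alpha<\infty$, and $\log^*n+O(1)$ rounds when $\alpha=1$. Both counts have matching upper and lower bounds.

## 2. The optimal nested Orlicz inequality

Let $\nu$ be the law of $q(Y)$. For a bounded Borel function $c:[0,1]\to\mathbb R$, put $F_c=(1_E-c(q(Y)))_+$.

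**Theorem 1.** If $\|(L-\lambda)_+\|_*\le N<\infty$, then
$$P(E)\le \mathsf B:=\inf_c\big\{\mathbb E\,c(q(Y))+\lambda\,\mathbb E_QF_c+N\|F_c\|\big\}. \tag{5}$$
The number $\mathsf B$ depends only on $\varphi,\psi,\lambda,N,\nu$. If $\lambda\ge0$, then some joint law and event, with the same $\nu$ and satisfying the same norm constraint, attain equality.

The choice $c=0$ gives (4), and $c=0$, $\lambda=0$ gives (1). The function $c$ is a Lagrange multiplier for the $Y$-marginal. It is a fibrewise version of the constant shift in tight variational formulas for $f$-divergences [10].

*Proof.* Let $\Omega_0=[0,1]\times\{0,1\}$ carry the law of $(q(Y),1_E)$ under $Q$. We regard functions on $\Omega_0$ also as functions of $(x,y)$. Their nested norms depend only on $\nu$, because $1_E$ is Bernoulli$(q(y))$ given $Y=y$ under $Q$. For $G\in L^\infty(\Omega_0)$ define
$$\Pi(G)=\inf_c\big\{\mathbb Ec+\lambda\mathbb E_Q(G-c)_++N\|(G-c)_+\|\big\}.$$
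We have $G\le c+(G-c)_+$, $L\le\lambda+(L-\lambda)_+$ and $\mathbb E_Pc=\mathbb E_Qc$. Hölder's inequality therefore gives $\mathbb E_PG\le\Pi(G)$. This proves (5) and shows that $\Pi$ is finite.

For $\lambda\ge0$ the functional $\Pi$ is sublinear. By Hahn–Banach there is a linear functional $\mu\le\Pi$ with $\mu(1_E)=\Pi(1_E)=\mathsf B$. It is positive, since $\Pi(G)\le0$ for $G\le0$. It satisfies $\mu(c)=\mathbb Ec$, since $\Pi(\pm c)\le\pm\mathbb Ec$.

Hence $\mu(1_D)$ is at most the $\nu$-measure of the projection of $D$ to $[0,1]$. If $D_n\downarrow\emptyset$, the projections also decrease to $\emptyset$, because the fibres are finite. So $\mu$ is countably additive. It vanishes on null sets, so it has a density $L_0\ge0$ on $\Omega_0$, and $\mathbb E_Q[L_0\mid q]=1$.

Put $H=(L_0-\lambda)_+$. For bounded $G\ge0$, apply $\mu\le\Pi$ to $G1_{\{L_0>\lambda\}}$ with $c=0$. This gives
$$\mathbb E_Q[GH]\le N\|G\|,$$
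which extends to all $G\geq0$ by monotone convergence.

Fix $\xi\in(0,1)$. For each $q$, let $U(q,\cdot)$ be the first pair of nonnegative rationals, in a fixed enumeration, such that
$$\|U(q,\cdot)\|_\varphi\le1,\qquad \mathbb E_Q[UH\mid q]\ge(1-\xi)\|H(q,\cdot)\|^A_{\varphi^\star}.$$
Such a pair exists by duality. Test against $G=U\,v(q)$ with $v\ge0$ and $\|v\|_\psi\le1$. Duality for the outer norm gives $(1-\xi)\|H\|_*\le N$. Hence $\|H\|_*\le N$.

It remains to realize $L_0$ by a joint law. Start from the product law in which $X'$ is uniform on $[0,1)$ and $Y'=(q,\Theta)\sim\nu\otimes\mathrm{Unif}[0,1)$. Let
$$E'=\{(X'-\Theta)\bmod1<q\},$$
and give $(X',Y')$ the density $L_0(q,1_{E'})$. This density integrates to one in $X'$ and also in $\Theta$, so both marginals are unchanged. The fibre masses have law $\nu$, the norm constraint holds, and $E'$ has probability $\mu(1_E)=\mathsf B$. ∎

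**Maximal leakage.** Take the inner norm to be $L^1$, the outer norm $L^\infty$, and $\lambda=0$. For $t>0$ choose $c(q)=(1-t/q)_+-(t-q)_+$, so that $\|F_c\|=t$. Then
$$P(E)\le t\,e^{I_\infty(X,Y)}+\mathbb E\big(1-t/q(Y)\big)_+-\mathbb E\big(t-q(Y)\big)_+.$$
The single choice $t=\beta$ already improves the bound $\beta e^{I_\infty}$ of (2) to $\beta(e^{I_\infty}-1)+Q(E)$.

**An unbounded gain.** Let $X$ be uniform on $m$ points. Let $Y=X$ except for an independent erasure of probability $1/m$, and let $E$ be the erasure event. Take $\varphi(t)=\psi(t)=t^2$. Since $L=m$ on a set of $Q$-measure $(1-1/m)/m$, the right side of (4) is at least $\sqrt{1-1/m}$ for every $\lambda\ge0$. The choice $c=1_{\{q=1\}}$ in (5) gives the true value $1/m$.

## 3. The sequential inequality

Let $Q$ now be any probability measure, with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_k$. Let $R_i\ge0$ be $\mathcal F_i$-measurable with $\mathbb E_Q[R_i\mid\mathcal F_{i-1}]=1$. Put
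$$M_i=R_1\cdots R_i,\qquad dP=M_k\,dQ.$$
Every $P\ll Q$ on $\mathcal F_k$ that agrees with $Q$ on $\mathcal F_0$ has this form. Our hypothesis is
$$\mathbb E_Qf_i(R_i)\le\varepsilon_i,\qquad i=1,\dots,k. \tag{6}$$
The conditional divergences are thus averaged under the reference law $Q$. The usual chain rule requires averaging them under $P$.

A *budget* is a pair $(f,\varepsilon)$ of one of two kinds.

* The function $f:[0,\infty)\to\mathbb R$ is continuous and convex, $f(0)=f(1)=0$, $f(t)/t\to\infty$, and $\varepsilon>0$. For $p\in(0,1]$, let $r(p)$ be the unique $r>1$ with $p\,f(r)/r=\varepsilon$.
* A *cap* has $f(t)=t(\log t-j)_+$ with $j>0$, and $\varepsilon=0$. Then (6) says $R_i\le e^j$, and we put $r(p)=e^j$.

The normalization $f(0)=0$ can be arranged by adding a multiple of $t-1$, which does not change (6).

Call a budget *regular* if $u\mapsto e^{-u}f(e^u)$ is convex. Equivalently, it bounds the mean of a convex function of the information density.

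Given $k$ budgets and $\delta\in(0,1]$, define
$$p_0=\delta,\qquad r_i=r_i(p_{i-1}),\qquad p_i=p_{i-1}/r_i. \tag{7}$$

**Adaptive protocols.** Let $X\sim P_X$, and draw $Y_i$ from a jointly measurable density $W_i(y_i\mid x,y^{i-1})$. We say that round $i$ has $I_\alpha\le j$ if, for every fixed history, the channel $W_i(\cdot\mid\cdot,y^{i-1})$ with input law $P_X$ has $I_\alpha\le j$. Bounds on $f$-information are defined in the same way.

For $f$-information, let $Q_i(\cdot\mid y^{i-1})$ be the output marginal of this channel. For $I_\alpha$, take Sibson's minimizer
$$Q_i(y_i\mid y^{i-1})\propto\|W_i(y_i\mid\cdot,y^{i-1})\|_{L^\alpha(P_X)}.$$
For $\alpha>1$ its normalizing constant is $e^{I_\alpha/\gamma}$ [4]. Set
$$Q=P_X\prod_iQ_i,\qquad \mathcal F_i=\sigma(X,Y^i),\qquad R_i=W_i/Q_i.$$
Where $Q_i$ vanishes, so does $W_i$ for almost every $x$. Hence $\mathbb E_Q[R_i\mid\mathcal F_{i-1}]=1$, and $P$ is the true law of the protocol. Under $Q$ the transcript is independent of $X$, so $Q(E)\le\beta$. Condition (6) holds with the following budgets, all of which are regular.

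| Constraint on the round | $f(t)$ | $\varepsilon$ | Step of (7) |
|---|---|---|---|
| Shannon information $\le j$ | $t\log t$ | $j$ | $p\mapsto pe^{-j/p}$ |
| $I_\alpha\le j$, $1<\alpha<\infty$ | $t^\alpha-t$ | $e^{(\alpha-1)j}-1$ | $p\mapsto p(1+\varepsilon/p)^{-1/(\alpha-1)}$ |
| χ² information $\le\varepsilon$ | $t^2-t$ | $\varepsilon$ | $p\mapsto p^2/(p+\varepsilon)$ |
| Maximal leakage $\le j$ | cap | $0$ | $p\mapsto pe^{-j}$ |

**Theorem 2.** Fix any $k$ and any budgets, and define $p_k$ by (7).

**(a)** Suppose the budgets are regular and $\delta<1$. If (6) holds and $Q(E)\le p_k$, then
$$\boxed{P(E)\le2\delta-\delta^2.}$$

**(b)** For arbitrary budgets let $C=\max_i f_i'(1-)/\varepsilon_i$, where caps contribute $0$. If (6) holds, $Q(E)\le p_k$ and $C\delta<1$, then
$$P(E)\le\frac{\delta}{1-C\delta}.$$

**(c)** For every $\delta\in(0,1]$ there are an adaptive protocol and an event $E$ such that
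$$P_X(E_y)=p_k\ \text{ for all }y,\qquad P(E)=\delta.$$
Each round meets its budget with equality for every history. In each round, the output marginal and all Sibson minimizers coincide.

The map $\delta\mapsto p_k(\delta)$ is a continuous increasing bijection from $(0,1]$ onto $(0,p_k(1)]$. Let $V(\beta)$ be the supremum of $P(E)$ subject to (6) and $Q(E)\le\beta$. For regular budgets, the theorem says
$$\delta\le V(p_k(\delta))\le2\delta-\delta^2.$$
In particular, **$V(\beta)=1$ if and only if $\beta\ge p_k(1)$.** For any fixed budgets, regular or not, $V(p_k(\delta))\sim\delta$ as $\delta\to0$. By (c), the same statements hold when the supremum is restricted to adaptive protocols.

## 4. Proof of Theorem 2

Fix a round $i$, and write $f=f_i$, $r=r_i$. Define
$$d=f'(r+)>0,\qquad h=f/d,\qquad \rho=r-h(r),\qquad\theta=h'(1-),\qquad\kappa=\rho/r.$$
The supporting lines of $h$ at $r$ and at $1$ give
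$$h(t)\ge t-\rho,\qquad h(t)\ge\theta(t-1)\qquad(t\ge0). \tag{8}$$
Putting $t=1$ in the first and $t=0$ in the second gives $\rho\ge1$ and $\theta\ge0$. Also $\kappa\le1$, since $h(r)\ge0$. Because $\varepsilon_i=p_if(r)$,
$$\mathbb E_Qh(R_i)\le\varepsilon_i/d=p_{i-1}-\rho p_i=(1-\kappa)p_{i-1}. \tag{9}$$

### A scalar inequality

Let $g(w)=(1-w)_+^2$.

**Lemma.** For a regular budget, $0<w\le1$ and $t>0$,
$$\frac{g(w\rho/t)-g(w)}{2w}\le\frac{h(t)}t+w\theta\Big(\frac1t-1\Big). \tag{10}$$

*Proof.* The function $\omega(u)=e^{-u}h(e^u)$ is convex. At $0$ it has value $0$ and left derivative $\theta$. At $\log r$ it has value $1-\kappa$ and right derivative $\kappa$. Therefore $\theta\le\kappa$, and
$$\omega(u)\ge\theta u,\qquad\omega(u)\ge1-\kappa+\kappa(u-\log r).$$
Define the concave function $K(v)=\inf_u\{\omega(u)+ve^{-u}\}$. We have $\inf_u(u+se^{-u})=1+\log s$ and $\rho=\kappa r$. Hence, for $s>0$,
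$$K(s\theta)\ge\theta(1+\log s),\qquad K(s\rho)\ge1+\kappa\log s. \tag{11}$$

Put
$$a=(1-w\rho/t)_+\in[0,1),\qquad s=a+w,\qquad A=a-\frac{(s-1)^2}{2w}.$$
Since $g(w\rho/t)=2a(1-w\rho/t)-a^2$, the left side of (10) equals $A-a\rho/t$. Also $h(t)/t=\omega(\log t)$. So it suffices to prove
$$K(w\theta+a\rho)\ge w\theta+A. \tag{12}$$

*Case $s\le1$.* By concavity, (11), and $\kappa\le1$,
$$K(w\theta+a\rho)\ge\frac wsK(s\theta)+\frac asK(s\rho)\ge\frac{w\theta+a}{s}(1+\log s).$$
Since $w\theta+a\le s$, this is at least $w\theta+a-(s-1-\log s)$. Now
$$s-1-\log s=\int_s^1\frac{1-v}{v}\,dv\le\frac{(1-s)^2}{2s}\le\frac{(1-s)^2}{2w},$$
which proves (12).

*Case $s>1$.* Put $\xi=(s-1)/w\in(0,1)$ and $z=\xi-\xi^2/2$. Then
$$a=1-w+w\xi\ge w\xi,\qquad A=a-w\xi^2/2,\qquad 1-A=w(1-z).$$
In particular $0<A<a<1$. By concavity, (11), and $\kappa\ge\theta$,
$$\begin{aligned}K(w\theta+a\rho)&\ge A\,K\Big(\frac{a\rho}A\Big)+(1-A)\,K\Big(\frac\theta{1-z}\Big)\\&\ge A+\theta\Big[A\log\frac aA+w(1-z)\big(1-\log(1-z)\big)\Big].\end{aligned}$$
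It remains to show that the bracket is at least $w$. From $a\ge w\xi$ we get $A/a\ge1-\xi/2=z/\xi$. Hence
$$A\log\frac aA\ge\frac Aa(a-A)\ge\frac{w\xi z}2.$$
The inequality $-\log(1-z)\ge2z/(2-z)$ gives
$$(1-z)\big(1-\log(1-z)\big)\ge1-\frac{z^2}{2-z}\ge1-\frac{\xi z}2,$$
where the last step uses $z/(2-z)\le z/(2-\xi)=\xi/2$. These two estimates show that the bracket is at least $w$. ∎

### Proof of (a)

We follow the likelihood ratio $M_i$ against a moving barrier. For $b>0$ define
$$\Psi(m,b)=\frac{(m-b)_+^2}{m}=m\,g(b/m),\qquad\Psi(0,b)=0.$$
Then $0\le\Psi(m,b)\le m\le\Psi(m,b)+2b$.

Let $w=\min(1,b/m)$, with $w=1$ if $m=0$. We claim that for all $m,t\ge0$,
$$\Psi(mt,\rho b)-t\Psi(m,b)\le2b\,\big[h(t)+w\theta(1-t)\big]. \tag{13}$$
There are three cases.

* If $m\ge b$ and $t>0$, this is (10) multiplied by $2bt$.
* If $m<b$ and $t>0$, the left side is $\Psi(mt,\rho b)\le\Psi(bt,\rho b)$, so the case $m=b$ applies.
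* If $t=0$, the left side is zero and the right side is nonnegative.

Write $\rho_i$ for the value of $\rho$ in round $i$. Set $b_0=1-\delta$ and $b_i=\rho_ib_{i-1}$. Apply (13) with $(m,t,b)=(M_{i-1},R_i,b_{i-1})$ and take expectations. Here $w$ is bounded and $\mathcal F_{i-1}$-measurable, so $w\theta(1-R_i)$ has mean zero. Using (9),
$$\begin{aligned}\mathbb E_Q\Psi(M_i,b_i)-\mathbb E_Q\Psi(M_{i-1},b_{i-1})&\le2b_{i-1}(p_{i-1}-\rho_ip_i)\\&=2b_{i-1}p_{i-1}-2b_ip_i.\end{aligned}$$
Thus $\mathbb E_Q\Psi(M_i,b_i)+2b_ip_i$ is nonincreasing in $i$. Consequently
$$P(E)=\mathbb E_Q[M_k1_E]\le\mathbb E_Q\Psi(M_k,b_k)+2b_kp_k\le\Psi(1,1-\delta)+2(1-\delta)\delta.$$
Since $\Psi(1,1-\delta)=\delta^2$, the right side equals $2\delta-\delta^2$. ∎

### Proof of (b)

Define hybrid laws by
$$dH_i=R_{i+1}\cdots R_k\,dQ. \tag{14}$$
Then $H_0=P$, $H_k=Q$, $dH_{i-1}=R_i\,dH_i$, and $H_i$ agrees with $Q$ on $\mathcal F_i$. Let $v_i=H_i(E)$.

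Put $t=R_i$ in (8) and integrate against $H_i$, using the first inequality on $E$ and the second on its complement. With (9), this gives
$$(1-\kappa)p_{i-1}\ge v_{i-1}-\rho v_i+\theta(v_i-v_{i-1})\ge(1-\theta)v_{i-1}-\rho v_i.$$
Also $\theta\le C\varepsilon_i/d\le C\delta(1-\kappa)<1$. If $v_i\le p_i/(1-C\delta)$, it follows that
$$(1-\theta)v_{i-1}\le p_{i-1}\,\frac{1-C\delta(1-\kappa)}{1-C\delta}\le\frac{(1-\theta)p_{i-1}}{1-C\delta}.$$
Backward induction from $v_k\le p_k$ proves (b). ∎

### Proof of (c)

The construction resembles feedback coding with random cyclic shifts [12]. Let $X$ be uniform on $[0,1)$, and let $T_0=[0,\delta)$.

Suppose the history $y^{i-1}$ determines a set $T_{i-1}$ of measure $p_{i-1}$ that is a union of at most $i$ half-open intervals. The map
$$\pi_{i-1}(x)=\frac{|T_{i-1}\cap[0,x)|}{p_{i-1}}$$
is an increasing bijection from $T_{i-1}$ onto $[0,1)$.

If $X\in T_{i-1}$, output $Y_i=(\pi_{i-1}(X)-\zeta_i)\bmod1$, where $\zeta_i$ is independent and uniform on $[0,1/r_i)$. Otherwise output an independent uniform point of $[0,1)$. Define
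$$T_i=\{x\in T_{i-1}:(\pi_{i-1}(x)-y_i)\bmod1<1/r_i\}.$$
This set has measure $p_i$. It is the intersection of $T_{i-1}$ with an interval or with the complement of an interval, so it consists of at most $i+1$ intervals.

The channel density is
$$W_i(y_i\mid x,y^{i-1})=r_i1_{T_i}(x)+1_{[0,1)\setminus T_{i-1}}(x).$$
For every $y^i$, it takes the values $r_i,0,1$ on sets of measure $p_i$, $p_{i-1}-p_i$, $1-p_{i-1}$ respectively. Hence the output marginal and all Sibson minimizers are uniform, and $R_i=W_i$. For every history, the divergence of the round is $p_if_i(r_i)=\varepsilon_i$.

Take $E=\{X\in T_k\}$. Every fibre has measure $p_k$. In the protocol, $X\in T_k$ if and only if $X\in T_0$, so $P(E)=\delta$. ∎

## 5. Comparison with the earlier bounds

Consider $m\ge3$ rounds of χ² information at most $m^{-2}$, followed by one round of χ² information at most $1$. Let $\beta=1/(2m^2)$.

Take $\delta=2/m$. Since $p^2/(p+\varepsilon)\ge p-\varepsilon$, we have $p_m\ge1/m$ and then $p_{m+1}\ge\beta$. Theorem 2 gives
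$$P(E)\le4/m.$$
None of the following earlier methods gives a bound tending to zero.

* **Iterating (3) along the hybrids (14).** Each step replaces a bound $v$ by $v+\sqrt{\varepsilon v(1-v)}$. The last round raises $\beta$ to at least $m^{-2}$. Each other round raises $\sqrt v$ by at least $1/(4m)$ as long as $v\le1/2$. The final bound is at least $1/16$.
* **Applying (2), or its binary refinement, to the whole transcript.** Run the construction of Theorem 2(c) with $\delta=m^{-2}$. Then $x_i=m^2p_i$ satisfies $x_1=1/2$ and $x_i\le x_{i-1}^2$ for $i\le m$. By (3), the transcript has Shannon information at least $(m^{-2}2^{m-1}-1)\log2$. For large $m$ this exceeds $\log(1/\beta)$, so these bounds are vacuous at every order $\alpha\ge1$.
* **Hellinger subadditivity.** The last round alone can contribute a constant.

For $k=1$, Theorem 2 does not improve (3), which is already exact.

The factor $2$ in Theorem 2(a) cannot be lowered below $3/2$. To see this, take one round with $f(t)=t\log t$, $\delta=2\beta$ and $\varepsilon=2\beta\log2$, so that $p_1=\beta$. For small $\beta$,
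$$D\big(\mathrm{Ber}(3\beta)\|\mathrm{Ber}(\beta)\big)=(3\log3-2+o(1))\beta<\varepsilon.$$
I do not determine the best constant in $[3/2,2]$.

## 6. The composition law for Sibson information

Let $\alpha_i\in(1,\infty]$ have conjugates $\gamma_i$. Put $\Gamma_0=1$ and $\Gamma_i=\gamma_1\cdots\gamma_i$. Let $\alpha^*$ be the conjugate of $\Gamma_k$, so that
$$1-\frac1{\alpha^*}=\prod_{i=1}^k\Big(1-\frac1{\alpha_i}\Big).$$

**Theorem 3.** Consider adaptive protocols whose $i$th round has $I_{\alpha_i}\le j_i$, where $j_i>0$.

**(a)** Every such protocol satisfies
$$I_{\alpha^*}(X,Y^k)\le\sum_i\frac{\Gamma_k}{\Gamma_i}j_i,\qquad P(E)\le\beta^{1/\Gamma_k}\exp\Big(\sum_i\frac{j_i}{\Gamma_i}\Big).$$

**(b)** For every $\alpha>\alpha^*$, the supremum of $I_\alpha(X,Y^k)$ over these protocols is infinite, however small the $j_i$ are.

**(c)** At $\alpha=\alpha^*$ the supremum is at least $\sum_i(\Gamma_k/\Gamma_i)\tilde j_i$, where
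$$\tilde j_i=\frac{\log(e^{(\alpha_i-1)j_i}-1)}{\alpha_i-1},$$
and $\tilde j_i=j_i$ if $\alpha_i=\infty$. Since $j_i-\tilde j_i\to0$ as $j_i\to\infty$, no weight in (a) can be lowered.

*Proof.* (a) We apply Hölder's inequality along the hybrids (14), as in Mironov's weak triangle inequality [11]. We have
$$\|R_i\|_{L^{\alpha_i}(H_i)}=\|R_i\|_{L^{\alpha_i}(Q)}\le e^{j_i/\gamma_i}.$$
For $F\ge0$, Hölder's inequality applied to $\mathbb E_{H_i}[R_iF^{\Gamma_{i-1}}]$ gives
$$\|F\|_{L^{\Gamma_{i-1}}(H_{i-1})}\le e^{j_i/\Gamma_i}\|F\|_{L^{\Gamma_i}(H_i)}.$$
Therefore
$$\mathbb E_Q[M_kF]\le \exp\Big(\sum_i j_i/\Gamma_i\Big)\|F\|_{L^{\Gamma_k}(Q)}.$$
Taking $F=1_E$ gives the second claim. The first follows by duality, because
$$I_{\alpha^*}(X,Y^k)\le D_{\alpha^*}(P\|Q)=\Gamma_k\log\|M_k\|_{L^{\alpha^*}(Q)}.$$

(b), (c) The table in Section 3 gives $p_i\le e^{-\tilde j_i}p_{i-1}^{\gamma_i}$. Applying (2) to the protocol of Theorem 2(c) yields
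$$I_\alpha(X,Y^k)\ge\log\frac{\delta^\gamma}{p_k}\ge\sum_i\frac{\Gamma_k}{\Gamma_i}\tilde j_i+(\Gamma_k-\gamma)\log\frac1\delta.$$
At $\alpha=\alpha^*$ this is (c). If $\alpha>\alpha^*$, then $\gamma<\Gamma_k$, and letting $\delta\to0$ proves (b). ∎

Part (a) reduces to (2) when $k=1$. It reduces to the maximal-leakage composition lemma of [1] when all $\alpha_i=\infty$.

For conditionally independent rounds, [4] proves $(1-1/\alpha)I_\alpha\le\sum_i j_i/\gamma_i$ with $1/\alpha=\sum_i1/\alpha_i$. When this $\alpha$ exceeds $1$, part (a) improves both the order and the right side, and it also allows adaptivity.

In the extremal protocol the reference kernels are the output marginals. Since $I_2\le\log(1+\chi^2)$, two rounds of arbitrarily small χ² information can therefore have arbitrarily large joint χ² information. The largest Sibson order that stays bounded is exactly $4/3$.

## 7. Generalization and the number of adaptive rounds

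Let $X=(Z_1,\dots,Z_n)$ be i.i.d. Assume that the centred loss $\ell(w,Z)-\mathbb E\ell(w,Z)$ is $\sigma^2$-sub-Gaussian for every hypothesis $w$. A hypothesis is chosen as a function of the transcript. Write $\mathrm{gen}$ for its population loss minus its empirical loss.

**Theorem 4.** Fix $1\le\alpha<\infty$, $j,\eta,\sigma>0$ and $\delta\in(0,1)$. Consider $k$ rounds, each with $I_\alpha\le j$, and put $\Lambda_k=\log(1/p_k)$.

**(a)** If $n\ge2\sigma^2\eta^{-2}(\Lambda_k+\log2)$, then $P(|\mathrm{gen}|>\eta)\le2\delta-\delta^2$.

**(b)** Fix $0<c<1$. If $1\le n_k\le2c\,\sigma^2\eta^{-2}\Lambda_k$, there are learning problems and protocols with $n_k$ samples such that
$$\liminf_{k\to\infty}P(|\mathrm{gen}|>\eta)\ge\delta.$$

**(c)** If $\alpha>1$, then $\Lambda_k/\gamma^k$ converges to a finite positive limit. If $\alpha=1$, then $\log^*\Lambda_k=k+O(1)$, where $\log^*$ is the iterated logarithm.

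*Proof.* (a) Hoeffding's inequality gives $\beta\le2e^{-n\eta^2/(2\sigma^2)}\le p_k$. Apply Theorem 2(a).

(b) Every $r_i$ is at least $e^j$, so $p_k$ decays at least exponentially. The formulas in the table then show that $r_k$ grows at least exponentially.

Choose $c'\in(c,1)$ and $m=\lceil e^{c'\Lambda_k}\rceil$. Let $Z=(G,U)$, where $G\sim N(0,I_m)$ and $U$ is independent and uniform on $[0,1)$. For $w\in\{1,\dots,m\}$ put $\ell(w,Z)=\sigma G_w$.

Let $w^*$ minimize the empirical loss. With $\bar\Phi$ the standard Gaussian tail, the probability that $w^*$ has $\mathrm{gen}\le\eta$ is at most
$$\exp\big(-m\bar\Phi(\sqrt{2c\Lambda_k})\big)=\exp\big(-e^{(c'-c+o(1))\Lambda_k}\big)\longrightarrow0.$$

By symmetry, $X'=(w^*-1+U_1)/m$ is uniform on $[0,1)$. Run the protocol of Theorem 2(c) on $X'$. Its channels depend on the sample only through $X'$, so each round still has $I_\alpha\le j$. Output
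$$\hat w=\lfloor m\hat X\rfloor+1,\qquad\text{where }\hat X=\pi_{k-1}^{-1}(Y_k).$$

Suppose $X'\in T_0$, which has probability $\delta$. Then $\hat X\in(X'-p_k,X']$ and $\hat w=w^*$, unless one of the following occurs.

* The point $X'$ is within $p_k$ of the left endpoint of its interval in $T_{k-1}$. There are at most $k$ such intervals, and $M_{k-1}=\delta/p_{k-1}$ on $T_{k-1}$. So this has probability at most $k/r_k\to0$.
* The point $X'$ is within $p_k$ of $(w^*-1)/m$. This has probability at most $mp_k\to0$.

This proves (b).

(c) Put $a_i=\log(\varepsilon/p_i)=\Lambda_i+\log\varepsilon$, which tends to infinity. For $\alpha>1$,
$$a_i=\gamma a_{i-1}+(\gamma-1)\log(1+p_{i-1}/\varepsilon).$$
Thus $a_i/\gamma^i$ is increasing, has summable increments, and is eventually positive.

For $\alpha=1$ we have $a_i=a_{i-1}+e^{a_{i-1}}$. Once $a_{i-1}\ge0$, this gives $a_i\ge e^{a_{i-1}}$ and $a_i+1\le e^{a_{i-1}+1}$. Hence $\log^*a_k=k+O(1)$. ∎

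Now fix a tolerated failure probability $\delta_0\in(0,1)$. Apply (a) with $\delta=\delta_0/2$, and (b) with any $\delta\in(\delta_0,1)$. The largest number of rounds for which $n$ samples guarantee generalization is
$$\log_\gamma n+O(1)\quad(1<\alpha<\infty),\qquad\qquad\log^*n+O(1)\quad(\alpha=1).$$
For maximal leakage, $\Lambda_k=kj+\log(1/\delta)$, which allows linearly many rounds. So, when information is measured under the original data distribution, maximal leakage is the only Sibson order $\alpha\ge1$ that supports more than logarithmically many adaptive rounds.
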